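\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\Hn}{H^*(\Xn)}
\newcommand{\fock}{{\mathbb H}_X}
\newcommand{\vac}{|0\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\PD}{{\rm PD}}
\newcommand{\Supp}{{\rm Supp}}

\begin{document}
\title[Adding a distant point]
{Adding a distant point and the cohomology rings of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xn$ be the Hilbert scheme of $n$ points on a smooth
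quasi-projective surface $X$ which is not projective. Li, Qin and
Wang proved that the structure constants of the ring $\Hn$ in the
Heisenberg monomial basis do not depend on $n$, provided that all the
cohomology of $X$ comes from a smooth compactification. We give a
short proof which computes no cup product: on any compact subset of
$\Xn$, the first annihilation operator is, up to sign, the pullback
by the map which adds a distant point.

The proof needs no hypothesis on compactifications. It therefore
also establishes Wang's Constant Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a theorem of Li, Qin and Wang \cite{LQW4} on the
rational cohomology rings of the Hilbert schemes $\Xn$ of points on a
smooth surface $X$. Following them, we reserve the word
``quasi-projective'' for surfaces which are not projective.

Nakajima and Grojnowski \cite{Na1, Na2, Gro} showed that monomials in
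Heisenberg operators give a linear basis of $\Hn$. For $X$ projective,
the cup product was related to these operators by Lehn \cite{Lehn},
and then in \cite{LQW1, LQW2, LQW3}. For the affine plane, Lehn and
Sorger \cite{LS} and Vasserot \cite{Vas} identified $\Hn$ with the
graded class algebra of the symmetric group $S_n$, whose structure
constants do not depend on $n$ by a theorem of Farahat and Higman
\cite{FH}. Guided by the analogue for wreath products, Wang
\cite[Conjecture~4.8]{Wa1} predicted the same behavior for every
quasi-projective surface. This is the {\em Constant Conjecture}.

Theorem~1.1 of \cite{LQW4} confirms the conjecture when $X$ has the
{\em S-property}, that is, when $H^*(\overline X) \to H^*(X)$ is onto
for some smooth projective compactification $\overline X$. Its proof
takes place in $H^*(\overline X^{[n]})$, where products of Chern
character classes are analyzed modulo an ideal. It relies on the ring
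generators of \cite{LQW1}, the stability theorem of \cite{LQW2}, and
the formula for the Chern character operators in \cite{LQW3}. Wang
\cite[Sect.~3.1]{Wa2} noted that the general case would require a
different method. We give a direct proof, in which the S-property
plays no role (Theorem~\ref{th:constant}).

\begin{theorem} \label{intro_thm1}
For every smooth quasi-projective surface $X$, the structure constants
of the ring $\Hn$ in the Heisenberg monomial basis do not depend
on $n$.
\end{theorem}

The constants are defined in (\ref{eq:constants}), with the
normalization of \cite{LQW4}. Let $[x]_c \in H^4_c(X)$ be the class of
a point, and let $\fA = -\fa_1([x]_c)$, where $\fa_1$ is the first
annihilation operator. Li, Qin and Wang observed that
Theorem~\ref{intro_thm1} is equivalent to the next statement, which
they deduced from it under the S-property and conjectured in general
\cite[Corollary~4.6 and Remark~4.7]{LQW4}. We go in the opposite
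direction and prove this statement first (Theorem~\ref{th:hom}).

\begin{theorem} \label{intro_thm2}
For every smooth quasi-projective surface $X$ and every $n \ge 0$, the
operator $\fA$ is a ring homomorphism from $H^*(X^{[n+1]})$ onto $\Hn$.
\end{theorem}

The reason is as follows. On the open set of subschemes which avoid a
given point $y \in X$, the operator $\fA$ is the pullback by the map
$\xi \mapsto \xi \sqcup \{y\}$, and pullbacks respect cup products. A
singular cycle in $\Xn$ has compact support while $X$ is not compact,
so every cycle lies in one of these open sets.

Adding a point near infinity is the classical stabilization of
configuration spaces of open manifolds, used by McDuff \cite{McD} and
Segal \cite{Seg}. Our contribution is to recognize it in the operator
$\fA$. The one substantial result that we quote is the theorem of
Nakajima and Grojnowski, which is already needed to state
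Theorem~\ref{intro_thm1} and which says nothing about cup products on
$\Xn$. In particular we do not use Lehn's calculations, on which the
later descriptions of the ring $\Hn$ in \cite{CG, NW} also rest.

The paper \cite{LQW4} contains in addition a comparison of $\Hn$ with
orbifold cohomology when the canonical class is numerically trivial.
That is a separate result, whose proof does not use the
$n$-independence, and we do not reprove it. See \cite{NW} for the ring
structure in that case without the S-property.

Here is the plan. In Sect.~\ref{sect_operator}, we recall the
Heisenberg operators and describe $\fA$ in two ways. In
Sect.~\ref{sect_quasi}, we prove the two theorems and obtain a
universal ring for every quasi-projective surface. In
Sect.~\ref{sect_proj}, we deduce the partial $n$-independence for
projective surfaces, from which the proof in \cite{LQW4} proceeds.

\medskip\noindent
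{\bf Conventions:} A surface is a smooth connected complex algebraic
surface, projective or quasi-projective. Varieties carry the classical
topology, and (co)homology has rational coefficients. For a smooth
variety, $\PD$ is the Poincar\'e duality isomorphism from singular
cohomology to Borel-Moore homology. Recall that $\PD$, cap products,
fundamental classes and proper pushforwards are compatible with
restriction to open subsets. The unit of $H^*(X)$ is $1_X$. The class
$[x]_c \in H^4_c(X)$ is characterized by $\int_X [x]_c = 1$, so it
involves no choice of a point.

\section{The first annihilation operator} \label{sect_operator}

In this section, $X$ may be either projective or quasi-projective.

\subsection{Preliminaries}
\par
${}$

The Hilbert scheme $\Xn$ is smooth of dimension $2n$ \cite{Fog}. Let
$\mathcal Z_n \subset X \times \Xn$ be the universal subscheme, which
is finite over $\Xn$. Put $\fock = \bigoplus_{n \ge 0} \Hn$ and
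$\vac = 1 \in H^0(X^{[0]})$. For $n \ge 0$ and $r \ge 1$, consider the
reduced incidence scheme
\[
Q_{n,r} = \{ (y, \xi, \eta) \in X \times \Xn \times X^{[n+r]} \mid
\xi \subset \eta, \ \Supp(I_\xi/I_\eta) = \{y\} \}.
\]
It has dimension $2n+r+1$, and the projections
$\phi\colon Q_{n,r} \to X \times \Xn$ and
$\psi\colon Q_{n,r} \to X^{[n+r]}$ are proper. For
$\alpha \in H^*(X)$, the {\em creation operator} $\fa_{-r}(\alpha)$
sends $B \in \Hn$ to
\[
\fa_{-r}(\alpha)(B) =
\PD^{-1} \psi_* \big( \phi^*(\alpha \times B) \cap [Q_{n,r}] \big)
\in H^*(X^{[n+r]}).
\]
The {\em annihilation operator} $\fa_r(\beta)$, where
$\beta \in H^*_c(X)$, is given by $(-1)^r$ times the transposed
correspondence. We need only $\fA = -\fa_1([x]_c)$, so we write out
this case. We have $\fA \vac = 0$. For $A \in H^*(X^{[n+1]})$, put
\begin{equation} \label{eq:T}
T(A) = \PD^{-1} \phi_* \big( \psi^* A \cap [Q_{n,1}] \big)
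\in H^*(X \times \Xn),
\end{equation}
and let $T(A) = \sum_j \gamma_j \times B_j$ be a K\"unneth
decomposition. Then
\begin{equation} \label{eq:A}
\fA(A) = \sum_j \left( \int_X [x]_c \, \gamma_j \right) B_j \in \Hn.
\end{equation}

The following is part of the theorem of Nakajima and Grojnowski; see
\cite[Sect.~3]{Na1} and \cite[Chapter~8]{Na2}. For non-projective $X$,
part~(i) uses the Betti numbers found in \cite{GS}; see also
\cite[Sect.~2]{NW}.

\begin{theorem} \label{th:NG}
Let $X$ be a surface.
\begin{enumerate}
\item[{\rm (i)}] The creation operators super-commute. Their action on
$\vac$ identifies $\fock$ with the free super-commutative algebra on
$\bigoplus_{r \ge 1} H^*(X)$, as a vector space.

\item[{\rm (ii)}] For $r \ge 1$ and $\alpha \in H^*(X)$, we have
$[\fA, \fa_{-r}(\alpha)] = \delta_{r,1}
\left( \int_X [x]_c \, \alpha \right) {\rm Id}_{\fock}$.
\end{enumerate}
\end{theorem}

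Next we recall the basis of $\Hn$ used in \cite{LQW4}. Fix an ordered
homogeneous basis $S$ of $H^*(X)$ containing $1_X$.

\begin{definition} \label{def:basis}
\begin{enumerate}
\item[{\rm (i)}] Let $\mathcal P(S)$ be the set of families of
partitions $\rho = (\rho(c))_{c \in S}$ such that $\rho(c)$ has
distinct parts whenever $c$ has odd degree.

\item[{\rm (ii)}] Given $\rho \in \mathcal P(S)$, let $m_r(c)$ be the
multiplicity of $r$ in $\rho(c)$. Put
\begin{align*}
w(\rho) &= \sum_{r \ge 1} (r+1)\, m_r(1_X)
  + \sum_{c \ne 1_X} \sum_{r \ge 1} r\, m_r(c), \\
\fm_\rho &= \prod_{r \ge 1}
  \frac{\fa_{-(r+1)}(1_X)^{m_r(1_X)}}{(r+1)^{m_r(1_X)}\, m_r(1_X)!}
  \cdot \prod_{c \ne 1_X} \prod_{r \ge 1} \fa_{-r}(c)^{m_r(c)}.
\end{align*}

\item[{\rm (iii)}] Put ${\bf 1}_{-k} = \fa_{-1}(1_X)^k/k!$ for
$k \ge 0$, and ${\bf 1}_{-k} = 0$ for $k < 0$. For $n \ge 0$, define
\[
\fb_\rho(n) = {\bf 1}_{-(n - w(\rho))} \, \fm_\rho \vac \in \Hn.
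\]
\end{enumerate}
\end{definition}

Up to nonzero scalars, the $\fm_\rho$ are just the nonzero monomials
in the operators $\fa_{-r}(c)$ other than $\fa_{-1}(1_X)$, and
$w(\rho)$ is the number of points created by $\fm_\rho$. By
Theorem~\ref{th:NG}~(i), the classes $\fb_\rho(n)$ with
$w(\rho) \le n$ form a basis of $\Hn$. The remaining $\fb_\rho(n)$ are
zero. For $\rho, \sigma \in \mathcal P(S)$ and $n \ge 0$, the
{\em structure constants} $a_{\rho\sigma}^\nu(n) \in \Q$, where
$w(\nu) \le n$, are determined by
\begin{equation} \label{eq:constants}
\fb_\rho(n) \cdot \fb_\sigma(n)
= \sum_{w(\nu) \le n} a_{\rho\sigma}^\nu(n) \, \fb_\nu(n).
\end{equation}

\subsection{Two descriptions of the operator $\fA$}
\par
${}$

The first description is algebraic. It was noted in
\cite[Lemma~4.5]{LQW4}, and we include the proof.

\begin{lemma} \label{lem:shift}
We have $\fA(\fb_\rho(n+1)) = \fb_\rho(n)$ for all
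$\rho \in \mathcal P(S)$ and $n \ge 0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:NG}~(ii), $\fA$ commutes with every factor of
$\fm_\rho$, so $\fA \, \fm_\rho \vac = 0$. The same relation gives
$[\fA, \fa_{-1}(1_X)] = {\rm Id}$, and hence
$[\fA, {\bf 1}_{-k}] = {\bf 1}_{-(k-1)}$ for every integer $k$. Apply
this identity to $\fm_\rho \vac$ with $k = n+1-w(\rho)$.
\end{proof}

The second description is geometric. On the open set
$U = (X \times \Xn) - \mathcal Z_n$, disjoint union defines a morphism
\[
s\colon U \to X^{[n+1]}, \qquad s(y, \xi) = \xi \sqcup \{y\}.
\]
For $y \in X$, let $U_y = \{ \xi \in \Xn \mid y \notin \Supp(\xi) \}$,
and define $s_y\colon U_y \to X^{[n+1]}$ by $s_y(\xi) = s(y, \xi)$.

\begin{lemma} \label{lem:pullback}
We have $\fA(A)|_{U_y} = s_y^* A$ for all $A \in H^*(X^{[n+1]})$ and
$y \in X$.
\end{lemma}
\begin{proof}
For $\gamma \in H^*(X)$, the number $\int_X [x]_c \, \gamma$ is the
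restriction of $\gamma$ to the point $y$. So (\ref{eq:A}) says that
\begin{equation} \label{eq:slice}
\fA(A) = T(A)|_{\{y\} \times \Xn}.
\end{equation}
Suppose that $(y', \xi, \eta) \in Q_{n,1}$ and $(y', \xi) \in U$. Then
$\eta$ coincides with $\xi$ away from $y'$ and has length one at $y'$,
so $\eta = \xi \sqcup \{y'\}$. Thus $\phi^{-1}(U)$ is the graph of
$s$. In other words, $\phi$ is an isomorphism over $U$, and
$\psi = s \circ \phi$ there. Restricting (\ref{eq:T}) to $U$, we get
$T(A)|_U = s^* A$. Now restrict further to
$\{y\} \times U_y \subset U$ and use (\ref{eq:slice}).
\end{proof}

\section{The structure constants for $X$ quasi-projective}
\label{sect_quasi}

\subsection{Independence of $n$}
\par
${}$

A quasi-projective surface is not compact, since otherwise it would be
closed in a projective space and hence projective. This is the only
way in which the hypothesis enters.

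\begin{theorem} \label{th:hom}
Let $X$ be a quasi-projective surface and $n \ge 0$. Then $\fA$ is a
ring homomorphism from $H^*(X^{[n+1]})$ onto $\Hn$.
\end{theorem}
\begin{proof}
Let $z$ be a singular cycle in $\Xn$, and let $C \subset \Xn$ be the
union of the images of its simplices. Since $C$ is compact and
$\mathcal Z_n \to \Xn$ is proper, the set
$\mathcal Z_n \cap (X \times C)$ is compact. So is its projection
$\bigcup_{\xi \in C} \Supp(\xi)$ to $X$. Choose a point $y \in X$
outside this projection. Then $z$ is a cycle in $U_y$, and for
$A, B \in H^*(X^{[n+1]})$, Lemma~\ref{lem:pullback} gives
\[
\langle \fA(A \cdot B), z \rangle
= \langle s_y^*(A \cdot B), z \rangle
= \langle s_y^*A \cdot s_y^*B, z \rangle
= \langle \fA(A) \cdot \fA(B), z \rangle.
\]
A rational cohomology class is determined by its values on cycles, so
$\fA(A \cdot B) = \fA(A) \cdot \fA(B)$. In the same way, $\fA(1) = 1$.
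Surjectivity follows from Lemma~\ref{lem:shift}.
\end{proof}

\begin{theorem} \label{th:constant}
Let $X$ be a quasi-projective surface and
$\rho, \sigma, \nu \in \mathcal P(S)$. Then $a_{\rho\sigma}^\nu(n)$
takes the same value $a_{\rho\sigma}^\nu$ for all $n \ge w(\nu)$, that
is, for all $n$ for which it is defined.
\end{theorem}
\begin{proof}
Write (\ref{eq:constants}) for $n+1$ and apply $\fA$. By
Theorem~\ref{th:hom} and Lemma~\ref{lem:shift},
\[
\fb_\rho(n) \cdot \fb_\sigma(n)
= \sum_{w(\nu) \le n+1} a_{\rho\sigma}^\nu(n+1) \, \fb_\nu(n).
\]
The terms with $w(\nu) = n+1$ vanish. Comparing with
(\ref{eq:constants}), we obtain
$a_{\rho\sigma}^\nu(n+1) = a_{\rho\sigma}^\nu(n)$ whenever
$w(\nu) \le n$.
\end{proof}

This completes the proofs of Theorems~\ref{intro_thm1}
and~\ref{intro_thm2}. The rest of the paper consists of consequences
and examples.

\subsection{The FH ring}
\par
${}$

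The FH ring was defined in \cite{LQW4} for surfaces with the
S-property. We can now define it for every quasi-projective surface,
as the graded ring
\[
\mathcal G_X = \bigoplus_{d \ge 0} \varprojlim_n H^d(\Xn),
\]
where the limit is taken along the degree-preserving homomorphisms
$\fA$. By Lemma~\ref{lem:shift}, each sequence
$\fb_\rho = (\fb_\rho(n))_{n \ge 0}$ is an element of $\mathcal G_X$.

\begin{corollary}
Let $X$ be a quasi-projective surface. The elements $\fb_\rho$,
$\rho \in \mathcal P(S)$, form a basis of $\mathcal G_X$, and
$\fb_\rho \cdot \fb_\sigma = \sum_\nu a_{\rho\sigma}^\nu \, \fb_\nu$.
The $\fb_\rho$ with $w(\rho) > n$ span an ideal, and the quotient by
this ideal is $\Hn$.
\end{corollary}
\begin{proof}
Each factor $\fa_{-r}(c)$ of $\fm_\rho$ raises the cohomological
degree by $2r - 2 + \deg c \ge r$. So if $\fb_\rho$ has degree $d$,
then $w(\rho) \le d$. Hence there are finitely many $\fb_\rho$ of
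degree $d$, and they project to a basis of $H^d(\Xn)$ for every
$n \ge d$. The assertions now follow from Theorems~\ref{th:hom}
and~\ref{th:constant}.
\end{proof}

\begin{example}
Let $X$ be $\C^* \times \C$ or $\C^* \times \C^*$. Every smooth
projective compactification of $X$ is a rational surface and has
$H^1 = 0$, whereas $H^1(X) \ne 0$. So the results of this section
apply to $X$ although it lacks the S-property.
\end{example}

\section{The structure constants for $X$ projective}
\label{sect_proj}

Now let $X$ be projective, and let the basis $S$ contain the class
$[x] \in H^4(X)$ of a point $x$. By removing this point we recover
\cite[Theorem~3.2]{LQW4}.

\begin{corollary}
Let $X$ be a projective surface. If the partition $\nu([x])$ is empty,
then $a_{\rho\sigma}^\nu(n)$ does not depend on $n$.
\end{corollary}
\begin{proof}
Put $Y = X - \{x\}$. The group $H^i(X, Y)$ vanishes for $i \ne 4$, and
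$H^4(X, Y) \to H^4(X)$ is an isomorphism. So restriction to $Y$ kills
$[x]$ and carries $S - \{[x]\}$ to a basis of $H^*(Y)$. The open set
$\psi^{-1}(Y^{[n+r]}) \subset Q_{n,r}$ is the incidence scheme of $Y$,
so restriction is compatible with the creation operators. Therefore
$\fb_\rho(n)$ restricts to the class of the same name on $Y^{[n]}$ if
$\rho([x])$ is empty, and to zero otherwise.

Restrict (\ref{eq:constants}) to $Y^{[n]}$. If $\rho([x])$ or
$\sigma([x])$ is nonempty, we find that $a_{\rho\sigma}^\nu(n) = 0$.
Otherwise $a_{\rho\sigma}^\nu(n)$ is a structure constant of
$H^*(Y^{[n]})$, and Theorem~\ref{th:constant} applies.
\end{proof}

\begin{example}
Theorem~\ref{th:hom} fails for every projective surface, already for
$n = 1$. Here $\phi\colon Q_{1,1} \to X \times X$ is the blow-up of the
diagonal $\Delta$, with exceptional divisor $E$. If $D \in H^2(X^{[2]})$
is the class of the divisor of non-reduced subschemes, then
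$\psi^* D = 2[E]$. Hence $T(D) = 0$ and $T(D^2) = -4[\Delta]$. By
(\ref{eq:slice}), we have $\fA(D) = 0$ but $\fA(D^2) = -4[x] \ne 0$.
\end{example}

\end{document}
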